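# The Rabinowitz Floer ring of a cosphere bundle is a homotopy invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $\dim M\ne2$, Cieliebak, Hingston and Oancea identified the Rabinowitz Floer homology ring of $S^*M$ with a ring built from the loop product and coproduct. Over any field and in every dimension $n\ge2$, we identify it with a ring that depends only on the homotopy type of $M$. For simply connected $M$ this is the singular Hochschild cohomology of the cochain algebra, which proves the ring statement in a conjecture of Cieliebak and Oancea. We also settle the excluded case of surfaces in the original theorem. It holds as stated except in characteristic 2 and even genus, where an explicit correction is necessary.

## 1. Introduction

Let $M$ be a closed connected oriented manifold of dimension $n\ge 2$, with Euler characteristic $\chi$ and free loop space $\Lambda$. Unless stated otherwise, coefficients lie in an arbitrary field $k$. Put
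$$\mathbb H=H_{*+n}(\Lambda),\qquad RF(M)=RFH_{*+n}(S^*M),$$
with the Chas–Sullivan and pair-of-pants products. As in [CHO1], Floer groups are twisted by the transgression of $w_2(M)$. There is a long exact sequence [CFO]
$$\cdots\to H^{-n-*}(\Lambda)\to\mathbb H_*\xrightarrow{\ \iota\ }RF_*(M)\xrightarrow{\ \pi\ }H^{1-n-*}(\Lambda)\to\cdots\tag{1}$$
in which $\iota$ is a ring map with kernel spanned by $\chi[\mathrm{pt}]$. We call $\varepsilon(x)=\langle\pi x,[M]\rangle$ the *trace*.

### Known results

* For $n\ne2$, [CHO1, Theorem 1.5] identifies the ring $RF(M)$, compatibly with (1), with the Morse-theoretic *Rabinowitz loop homology* $(\widehat H\Lambda,*)$. The product $*$ is built from the loop product and an extension of the loop coproduct.
* For $n\geq3$, the image of $\iota$ has a complementary subring [CHO2, Theorem 1.5], [CO3]. Both papers expect their results to extend to $n=2$.
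* The loop coproduct is not a homotopy invariant [N]. Its variation is governed by Whitehead torsion [NS, KP]. Homotopy invariance of the BV algebra $RF(M)$ is described as conjectural in [COS], even for simply connected $M$.
* Rivera and Wang [RW] studied the singular Hochschild cohomology $HH_{\rm sg}$ of cochain algebras. Cieliebak and Oancea conjectured that it agrees with $RF(M)$ for simply connected $M$ [CO2, Introduction]; see also [CHO2].
* Rivera, Takeda and Wang [RTW] built an algebraic analogue of $RF(M)$ for arbitrary fundamental group, using Efimov's formal punctured neighbourhood of infinity [E]. Ganatra, Gao and Venkatesh [GGV] identified Rabinowitz Floer homology additively with Hochschild homology with such coefficients. Algebraic and geometric coproducts are compared in [NW, RT].

### New results

Let $e:P=M^{[0,1]}\to X=M\times M$ be the endpoint fibration. Let $E$ be the local system of chain complexes on $X$ with fibres $C_*(e^{-1}(x,y))$. Let $\mathrm{Calk}=D(k)/\mathrm{Perf}(k)$ be the stable $\infty$-category of complexes modulo finite-dimensional ones. Define
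$$T(M)=\text{the graded endomorphism ring of $E$ in }\mathrm{Fun}(X,\mathrm{Calk}).$$
This is a local-system version of the construction in [E, RTW]. For example, if $M=K(\pi_1,1)$, it is the group cohomology of $\pi_1\times\pi_1$ with coefficients in $\mathrm{End}_k(k\pi_1)/(\text{finite rank})$. It comes with a ring map $\iota:\mathbb H\to T(M)$ and a trace $\varepsilon$, both invariants of the oriented homotopy type (§4.1).

**Theorem A.** *For every $n\ge2$ and every field there is an isomorphism of graded rings $RF(M)\cong T(M)$. It commutes with $\iota$, and it preserves $\varepsilon$ up to a sign depending only on $n$.*

**Corollary B.** *For every orientation-preserving homotopy equivalence $F:M\to M'$ there is a trace-preserving ring isomorphism $RF(M)\cong RF(M')$, compatible with (1) and with $\Lambda F$.*

*Suppose also that $n\geq3$, that $M$ is simply connected, and that $\chi\neq0$ in $k$ or $H_2(M;k)=0$. Then this isomorphism preserves the BV operators.*

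**Theorem C.** *If $M$ is simply connected and $A=C^*(M;k)$, then $RF_*(M)\cong HH_{\rm sg}^{-*}(A,A)$ as graded rings.*

**Theorem D.** *Let $M$ be an oriented surface of genus $g$.*

*(a) Over any principal ideal domain, $RF(M)$ is isomorphic, compatibly with (1), to $\widehat H\Lambda$ with the product*
$$x\cdot y=x*y+(1-g)\,\langle\pi x,\mathrm{pt}\rangle\langle\pi y,\mathrm{pt}\rangle\,\iota[\mathrm{pt}].$$
*The last term vanishes unless the characteristic is 2 and $g$ is even. Outside that case, [CHO1, Theorem 1.5] holds verbatim for $M$, and over a field the image of $\iota$ has a complementary subring.*

*(b) Over a field of characteristic 2, with $g$ even, the uncorrected statement is false. For $g\ge2$ the image of $\iota$ has no complementary subring. For $g=0$ the product $*$ is not associative.*

Theorems A and C concern homology rings over fields. We do not claim chain-level equivalences or a comparison with the BV operator of [RW].

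To prove Theorem A, we list three homological properties of $RF(M)$ (§2), show that they determine the ring (§3), and verify them for $T(M)$ (§4). All Floer theory is quoted from the literature.

**Signs.** Shifts, duals and permutations follow the Koszul rule. The symbol $\pm$ denotes one overall sign depending only on $n$. The symbol $\doteq$ denotes equality up to the Koszul sign.

## 2. Models

We use the following notation.

* $H=\mathbb H/k\chi[\mathrm{pt}]$ is reduced loop homology.
* $V_i=\mathrm{Hom}(H_{1-2n-i},k)$. This is an $H$-module by $(fa)(b)=f(ab)$ and $af=(-1)^{|a||f|}fa$. Up to regrading, $V$ is the annihilator of $\chi[\mathrm{pt}]$ in $H^*(\Lambda)$.
* $C=H^{-*}(M)$. Constant loops give a ring map $C\to H$ with image $\bar C=C/k\chi[\mathrm{pt}]$. A class $u\in C$ acts on $V$ by cup product with $\mathrm{ev}_0^*u$. The restriction $V\to\bar C^\vee$, $f\mapsto f|_M$, is onto.
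* $p:SM\to M$ is the unit sphere bundle and $G=H^{-*}(SM)$.

The Gysin sequence reads
$$0\to\bar C\xrightarrow{p^*}G\xrightarrow{\pi_G}\bar C^\vee\to0,\qquad \pi_G(\xi)(u)=\int_{SM}\xi\,p^*u.\tag{2}$$
We usually omit $p^*$.

### 2.1 The extended cohomology product

We describe the Goresky–Hingston product using Thom classes, in the spirit of [HW].

Choose a metric with injectivity radius greater than 4, and let $d$ be its distance function. Then $N=\{d\le4\}\subset X$ is a disc bundle over the first factor, with zero section $\Delta$ and boundary $SM$. For a space $Y$ over $X$, write $Y_{<r}$ and $Y_{>r}$ for the parts where $d<r$ and $d>r$. Put $L=e^{-1}(N)\simeq\Lambda$, and let $\sigma:N\to L$ assign the short geodesic.

Let $I=[0,1]$. For $(\gamma,t)\in P\times I$ with $d(\gamma(0),\gamma(t))<4$, define the *head* by $\mathrm{hd}(\gamma,t)(s)=\gamma(ts)$. Define the *tail* $\mathrm{tl}(\gamma,t)$ by replacing $\gamma|_{[0,t]}$ with the short geodesic. The tail has the same endpoints as $\gamma$, and
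$$\mathrm{tl}(\gamma,0)=\gamma,\qquad \mathrm{tl}(\gamma,1)=\sigma e(\gamma),\qquad \mathrm{tl}(\gamma,t)=\gamma\ \text{ for }\gamma\in\sigma(N).$$

Choose an open cover $M=D\cup M_0$ as follows. If $\chi=0$ in $k$, take $D=\emptyset$ and $M_0=M$. Otherwise let $D$ be a ball and $M_0$ the complement of a smaller concentric closed ball. Then
$$V=H^*(\Lambda,D)=H^*(L,\sigma(N|_D)).$$
The Euler class vanishes on $M_0$, so the Thom class has a lift
$$U\in H^n\big(N\times I,\ N_{>3}\times I\ \cup\ \Delta|_{M_0}\times\partial I\big).$$
With $\phi(\gamma,t)=(\gamma(0),\gamma(t),t)$, set
$$f\circledast g=\int_I\phi^*U\cup \mathrm{hd}^*f\cup \mathrm{tl}^*g\qquad(f,g\in V).$$
The integrand extends by zero to $\Lambda\times I$. It is a class relative to $\Lambda\times\partial I$, because there $U$ vanishes over $M_0$, and one of the other two factors vanishes over $D$. We regard $\circledast$ as a degree zero product on $V$. It has three properties.

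**(P1)** *If $g|_M=0$, then $(f\circledast g)(1)=0$.* Indeed, heads and tails of constant loops are constant.

**(P2)** *Changing $U$ adds a term*
$$\rho_1(f)\,g+f\,\rho_2(g),\qquad\text{with }\rho_i:V\to C\text{ linear of degree }0.\tag{3}$$
Indeed, two lifts differ by the coboundary of a pair of classes $c_0,c_1\in H^{n-1}(M_0)=H^{n-1}(M)$, one at each end of $I$. By Stokes' formula these contribute $\mathrm{ev}_0^*(c_0\cup f|_M)\cup g$ and $f\cup\mathrm{ev}_0^*(c_1\cup g|_M)$, with Koszul signs.

**(P3)** *For a suitable $U$, the product $\circledast$ is dual to the extended coproduct of [CHO1, §8.1].*

That coproduct uses a small vector field $v$ with zeros near a point $q_0$, and a family of small vector fields from $v$ to $-v$ with time-one maps $F^t$. Loops are cut where $\phi$ meets $\Sigma=\{(q,F^t(q),t)\}$. The boundary terms lie over the zeros of $v$ and are moved to $q_0$.

The submanifold $\Sigma$ is dual to the Thom class and meets $\Delta\times\partial I$ only at those zeros. If $\chi\ne0$ in $k$, place the zeros outside $M_0$. Then $\Sigma$ is dual to a lift $U$. If $\chi=0$ in $k$, then $\Sigma\cap(\Delta\times\partial I)$ is the boundary of the arcs from $q_0$ to the zeros, weighted by their indices. Then $\Sigma$ together with these arcs is dual to a lift $U$, and the arcs account for the move to $q_0$. In both cases (P3) follows, since transverse intersection is cap product with the dual class.

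### 2.2 The axioms

**Definition.** A *model* is a graded unital associative algebra $R$ with the following data.

**(M1)** An embedding of $H$ as a graded central subalgebra, and a linear form $\varepsilon$ on $R_{1-2n}$, such that
$$\pi:R\to V,\qquad \pi(x)(a)=\varepsilon(xa),$$
is onto with kernel $H$.

**(M2)** A graded algebra $R_0$ with algebra maps $C\to R_0$, $j:R_0\to R$ and $m:R_0\to G$. The composites $C\to R$ and $C\to G$ are the standard maps, and $\varepsilon j=\pm\int m$.

**(M3)** Degree zero linear maps $s_1,s_2:V\to R_0$ with $\pi js_i=\mathrm{id}$ and
$$\pi(js_1f\cdot js_2g)=\pm f\circledast g.$$

Replacing $s_i$ by $s_i+\rho_i$ adds (3) to the left side of (M3). So it suffices to verify (M3) up to such terms, and the choice of $U$ is irrelevant. A formula with two sections also appears, for an algebraic coproduct, in [RTW].

In a model the pairing $\varepsilon(xy)$ is nondegenerate. If $\varepsilon(xy)=0$ for all $y$, then $\pi x=0$, so $x\in H$. Then every $f\in V$ vanishes on $x$, so $x=0$. The same holds in the other variable.

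### 2.3 The Floer input

Let $\mathsf A$ be the Floer complex computing $SH_*(D^*M)$, with $q_0$ the generator representing a point. We quote three results.

**(F1)** [CO1, Theorem 10.2]. The ring $RF(M)$ is unital, associative and graded commutative. Its nonpositive action part $RF^{\le0}$ is a ring. The maps from $RF^{\le0}$ to $RF(M)$ and to $RF^{=0}\cong G$ are ring maps.

**(F2)** [CO2, Theorems A, C, G], see also [CO3, §7]. The ring $RF(M)$ is the homology of the cone of the continuation map $c:\mathsf A^\vee\to\mathsf A$. This identification respects the action filtration and the sequence (1), whose action zero part is the Gysin sequence [CFO].

The product on the cone is built from the product $\mu$, the secondary coproduct $\lambda$, and tensors $Q_0\in\mathsf A^{\otimes2}$ and $B\in\mathsf A^{\otimes3}$. These tensors have Conley–Zehnder degrees $1$ and $2-n$. For action reasons they involve only constant orbits. We need these components of the product:

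* The component $\mathsf A^\vee\otimes\mathsf A\to\mathsf A^\vee$ is dual to $\mu$.
* The component $\mathsf A^\vee\otimes\mathsf A^\vee\to\mathsf A^\vee$ is dual to $\lambda$, up to the order of the factors and terms in which the input multiplies one factor of $Q_0$.
* The component $\mathsf A^\vee\otimes\mathsf A^\vee\to\mathsf A$ is contraction with $B$. The tensor $B$ occurs nowhere else.

**(F3)** [CHO1, §3 and Theorem 6.1]. We have $c(f)=\chi f(q_0)q_0$, and $Q_0$ is a cycle. In every dimension, including $n=2$, the Viterbo map $\Psi$ takes $\mu$ and $\lambda$ to the loop product and the extended loop coproduct on $H$.

**Proposition 1.** *$RF(M)$ is a model.*

*Proof.* (M1) and (M2) follow from (F1)–(F3), with $R_0=RF^{\le0}$.

A class in $V$ is represented by a cocycle $f$ with $c(f)=0$. Then $(0,f)$ is a cycle of nonpositive action in the cone. Choosing representatives linearly gives a section $s:V\to R_0$.

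By (F2), (F3), (P3) and commutativity, $\pi(jsf\cdot jsg)$ equals $\pm f\circledast g$ plus terms involving $Q_0$. These have the form (3), because $Q_0$ is a cycle of constant orbits. This gives (M3). ∎

## 3. Uniqueness of models

If $\chi=0$ in $k$, fix $x\in H^{n-1}(SM)$ with fibre integral 1. Then $G=C\oplus xC$. If $\chi\ne0$ in $k$, then (2) shows that $\bar C=H^{<n}(SM)$.

**Lemma 2.** *(i) $G$ has a $C$-algebra automorphism that reverses the sign of $\int$.*

*(ii) If $n=2$ and $\chi=0$ in $k$, then $x^2=(\chi/2)[\mathrm{pt}]$, where $\chi/2$ is the image of that integer in $k$.*

*Proof.* (i) In characteristic 2 take the identity. For $n$ odd take the fibrewise antipodal map. Now let $n$ be even and $\operatorname{char}k\ne2$. If $\chi=0$ in $k$, then $x^2=0$, and we take $x\mapsto-x$. Otherwise $H^{\ge n}(SM)$ is a square-zero ideal complementary to the subring $\bar C$, and we negate it.

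(ii) If $\operatorname{char}k\neq2$, both sides vanish. In characteristic 2, $x^2$ does not depend on the choice of $x$, because classes in $H^1(M)$ square to zero. Take for $x$ the reduction of an integral angular cochain, whose coboundary is $-\chi$ times the pullback of a cocycle dual to a point. Then $x^2=Sq^1x$ is the Bockstein of $x$, which is $(\chi/2)[\mathrm{pt}]$. ∎

**Theorem 3.** *Any two models $R,R'$ are isomorphic as graded rings, by an isomorphism that is the identity on $H$. It preserves $\varepsilon$ up to the product of the two signs in (M3).*

*Proof.* Negating $\varepsilon,s_1,s_2$ reverses the sign in (M3), so we may assume that this sign is $+$ in both models. By Lemma 2(i), we may also assume that the sign in (M2) is $+$. We omit $j$ and write $s=s_2$.

*Step 1: a module isomorphism.* For $g\in V$ and $a\in H$, the element $s(g)a-s(ga)$ lies in $H$. For every $f\in V$,
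$$f\big(s(g)a-s(ga)\big)=\varepsilon\big(s_1f\cdot(s(g)a-s(ga))\big)=(f\circledast g)(a)-(f\circledast ga)(1).\tag{4}$$
So this element is the same in both models. Hence
$$\varphi:R\to R',\qquad \varphi(a+sg)=a+s'g,$$
is an isomorphism of $H$-modules, and $\varepsilon'\varphi=\varepsilon$.

*Step 2: the induced map on $G$.* By (M2), $\pi_G(my)=\pi(y)|_M$ for $y\in R_0$. Suppose $g|_M=0$. Then $u=msg$ lies in $\bar C$. By (P1), for every $f\in V$,
$$f(u)=\int ms_1f\cdot msg=(f\circledast g)(1)=0.$$
So $u=0$. Thus $msg=t(g|_M)$ for a linear section $t$ of $\pi_G$. Similarly $m's'g=t'(g|_M)$.

Define $\psi:G\to G$ by $\psi(u+th)=u+t'h$. It preserves $\int$ and satisfies $m's'=\psi ms$.

For $a\in C$, (M2) shows that the right side of (4) also equals
$$f\big(t(g|_M)a-t((ga)|_M)\big).$$
The same holds for $t'$. Hence $\psi$ is $C$-linear.

*Step 3: we may assume that $\psi$ is multiplicative.* If $\chi\ne0$ in $k$, then (2) has only one graded splitting, so $\psi=\mathrm{id}$.

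Now let $\chi=0$ in $k$. Then $\psi(u+xv)=u+(x+c)v$ for some $c\in H^{n-1}(M)$.

Suppose first that $n$ is even or $\operatorname{char}k=2$. Write $x^2=\beta+x\alpha$ with $\alpha,\beta\in C$. Then
$$\psi(x)^2=x^2+c^2,\qquad\psi(x^2)=x^2+c\alpha.$$
For $n\ge3$, both $c^2$ and $c\alpha$ vanish because $2n-2>n$. For $n=2$ we have $c^2=0$, and $\alpha=0$ by Lemma 2(ii). So $\psi$ is multiplicative.

Suppose next that $n$ is odd and $\operatorname{char}k\ne2$. Put $\rho(g)=(\psi-\mathrm{id})msg\in C$ and
$$\omega(y,z)=\varepsilon'(\varphi y\cdot\varphi z)-\varepsilon(yz).$$
We claim that
$$\omega(y,z)=2\,\varepsilon(y\cdot\rho\pi z).$$
Both sides vanish if $y$ or $z$ lies in $H$. For $y=sf$ and $z=sg$, write $msf=u+xv$ and $msg=u'+xv'$. Since $x$ and $c$ have even degree, (M2) shows that both sides equal $2\int xcvv'$. This proves the claim.

Since $H$ is central and $\varphi$ is $H$-linear, $\omega(ya,z)=\omega(y,az)$ for $a\in H$. By nondegeneracy, $\rho\pi$ is $H$-linear. Replace $\varphi$ by $\varphi\circ(\mathrm{id}-\rho\pi)$ and $s'$ by $s'-\rho$. The conclusions of Steps 1 and 2 still hold, now with $\psi=\mathrm{id}$.

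*Step 4: $\varphi$ is multiplicative.* By (M2) and Step 3, $\varphi$ preserves $\varepsilon(y_1y_2)$ and $\varepsilon(y_1y_2y_3)$ when all $y_i$ lie in $sV$.

By $H$-linearity it preserves $\varepsilon(y_1y_2)$ when a factor lies in $H$, and hence for all $y_1,y_2$. In a triple product, a factor in $H$ can be absorbed into another factor. So for all $y_i\in R$,
$$\varepsilon'(\varphi y_1\cdot\varphi y_2\cdot\varphi y_3)=\varepsilon(y_1y_2y_3)=\varepsilon'(\varphi(y_1y_2)\cdot\varphi y_3).$$
Nondegeneracy gives $\varphi y_1\cdot\varphi y_2=\varphi(y_1y_2)$. ∎

## 4. The ring $T(M)$

**Theorem 4.** *The graded opposite ring of $T=T(M)$ is a model.*

The proof occupies this section.

### 4.1 The exact sequence and the trace

Since $P\simeq M$, the local system $E$ is the homotopy left Kan extension of the constant system along the diagonal. Hence
$$\mathrm{End}(E)=H^{-*}(M;E|_\Delta)\cong H_{*+n}(\Lambda).$$
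The product is fibrewise concatenation, which corresponds to the Chas–Sullivan product [CJ, Cr]. This defines $\iota:\mathbb H\to T$.

*The image of $\iota$ is central.* Let $\mathcal C$ be the dg category of chains on paths in $M$. Viewed as a $k$-linear functor $\mathcal C\to\mathrm{Fun}(M,D(k))$, the system $E$ is the Yoneda embedding. So $\mathrm{End}(E)=\mathrm{End}(\mathrm{id}_{\mathcal C})$. The ring $T$ consists of the natural endomorphisms of the composite functor $\Phi:\mathcal C\to\mathrm{Fun}(M,\mathrm{Calk})$, and $\iota(a)=\Phi(a)$. By the interchange law, $\Phi(a)$ graded commutes with every natural endomorphism of $\Phi$.

Triangulate $X$ so that $N$ and $\partial N$ are full subcomplexes. Let $\mathcal P$ be the poset of closed simplices. Local systems on $X$, with values in any $\infty$-category, form the full subcategory of $\mathcal P$-diagrams that invert all arrows. In these terms $E(\delta)=C_*(P|_\delta)$ for $\delta\in\mathcal P$.

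Write $\Gamma$ for the homotopy limit over $\mathcal P$. It is a finite limit, and it computes $C^*(X;-)$ on local systems.

For complexes $W,W'$, the mapping complex in $\mathrm{Calk}$ is the cofibre of $W'\otimes W^\vee\to\mathrm{Hom}(W,W')$ [E]. So every diagram $F$ gives a fibre sequence
$$\Gamma(F\otimes E^\vee)\to\mathrm{Hom}(E,F)\to\mathrm{Hom}_{\rm Calk}(E,F).\tag{5}$$
For $F=E$, let $\mathfrak d$ be the connecting map. It is right $\mathbb H$-linear. Define
$$\varepsilon(y)=\int_X\mathrm{tr}(\mathfrak dy),$$
where $\mathrm{tr}:E\otimes E^\vee\to k$ is evaluation. The data $(T,\iota,\varepsilon)$ depend only on the oriented homotopy type of $M$.

Consider the subdiagram
$$S(\delta)=C_*(\sigma(\delta\cap N))\subset E(\delta).$$
By the augmentation $\mathrm{aug}$, it is equivalent to the diagram with value $k$ on simplices meeting $N$ and $0$ on the others. So $S$ vanishes in $\mathrm{Calk}$. If $X'$ is the subcomplex of simplices disjoint from $N$, then
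$$\mathrm{Hom}(E,S)\simeq\Gamma(S\otimes E^\vee)\simeq C^*(X,X';E^\vee)\simeq C^*(P,P|_{X'}).$$

**Lemma 5.** *The map $\Gamma(S\otimes E^\vee)\to\Gamma(E\otimes E^\vee)$ is an equivalence. Under it and the Thom isomorphism $H^*(P,P|_{X'})\cong H^{*-n}(\Lambda)$, the class $\mathfrak dy$ corresponds to the functional $\pi(y):a\mapsto\varepsilon(ya)$.*

*Proof.* The open set $X\setminus X'$ deformation retracts to $\Delta$. So the map is Poincaré dual to
$$H_*(\Delta;E^\vee)\to H_*(X;E\otimes E^\vee)=H_*(P;e^*E^\vee).$$
This is induced by the inclusion of constant paths, which is a homotopy equivalence.

Regard $\sigma$ as a section of $E$ near $\Delta$, and write $\mathfrak dy=\sigma\circ\kappa$ with $\kappa\in H^*(X,X';E^\vee)$. Then
$$\varepsilon(ya)=\int_X\kappa(a\sigma).$$
The map $a\mapsto a\sigma$ is our identification of $\mathrm{End}(E)$ with $H^*(M;E|_\Delta)$. If $\kappa$ is the Thom image of $f\in H^*(M;E^\vee|_\Delta)=H^*(\Lambda)$, the integral is $\int_Mf(a\sigma)$. This is the Kronecker pairing of $f$ with $a$. ∎

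Thus $\ker\pi=\operatorname{im}\iota$.

The Thom image of $1\in H^0(\Lambda)$ maps in (5) to the endomorphism whose value on $\sigma$ is the Euler class times $\sigma$. So $\iota(\chi[\mathrm{pt}])=0$, and $\pi$ takes values in $V$.

In §4.3 we construct a section of $\pi$ over $V$. Since $\operatorname{im}\pi$ annihilates $\ker\iota$, it will follow that $\ker\iota=k\chi[\mathrm{pt}]$. This gives (M1).

### 4.2 The ring $R_0$

Let $\mathcal A$ be the dg algebra of graded linear endomorphisms of $C_*(P)$ that preserve

* $C_*(P|_Y)$ for every subset $Y\subset X$, and
* $C_*(\sigma N)$.

The elements with image in $C_*(\sigma N_{<4})$ form a two-sided dg ideal $\mathcal J$. They kill all chains lying over $\{d\ge4\}$. Put
$$R_0=H_*(\mathcal A/\mathcal J).$$
There are three ring maps.

* The algebra $\mathcal A/\mathcal J$ acts on the diagram $E/S$, which is equivalent to $E$ in $\mathrm{Calk}$. This gives $j:R_0\to T$.
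* It acts on the diagram $\delta\mapsto C_*(\sigma\delta)$, for $\delta\subset\partial N$. This is the constant local system on $\partial N$, whose endomorphism ring is $G$. We get $m:R_0\to G$, with $m[b]=[\mathrm{aug}\circ b\circ\sigma_*|_{\partial N}]$.
* Cap product with $\mathrm{ev}_0^*u$ gives $C\to R_0$. Its composites with $j$ and $m$ are the standard maps.

Compare (5) with the fibre sequence $\mathrm{Hom}(E,S)\to\mathrm{Hom}(E,E)\to\mathrm{Hom}(E,E/S)$. Naturality of connecting maps gives
$$\mathfrak d\,j[b]=\big[\mathrm{aug}\circ[\partial,b]\big]\in H^*(P,P|_{X'}).\tag{6}$$
Since $\mathrm{aug}\circ\partial=0$, Stokes' formula yields
$$\varepsilon j[b]=\int_N\mathrm{aug}\circ[\partial,b]\circ\sigma_*=\pm\int_{\partial N}m[b].$$
This proves (M2).

### 4.3 Cutting operators

Cover $P\times I$ by four open sets. Each is given by one of the conditions
$$d(\gamma(0),\gamma(t))<4\quad\text{or}\quad d(\gamma(0),\gamma(t))>3,$$
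together with one of the conditions $\gamma(0)\in D$ or $\gamma(0)\in M_0$.

Let $\mathrm{sd}$ be a chain retraction onto the chains that are small for this cover, chosen so that it does not enlarge supports [Ha, proof of Proposition 2.21]. Let $\Pi:C_*(P)\to C_{*+1}(P\times I)$ be the prism operator.

Let $\mathcal G$ be the complex of cochains on $L$ that vanish on $L_{>3}$ and on every simplex of constant paths contained in $D$ or in $M_0$. For $\kappa\in\mathcal G$, define
$$b_\kappa(\alpha)=(-1)^{|\kappa|}\,\mathrm{tl}_*\big(\mathrm{hd}^*\kappa\cap\mathrm{sd}\,\Pi\alpha\big).$$
Simplices on which $d(\gamma(0),\gamma(t))>3$ contribute zero. The tail map preserves endpoints and fixes short geodesics, so $b_\kappa\in\mathcal A$.

The boundary term at $t=0$ vanishes by the definition of $\mathcal G$. At $t=1$ we have $\mathrm{hd}=\mathrm{id}$ and $\mathrm{tl}=\sigma e$. Writing $\mathrm d$ for the coboundary and identifying $P\times1$ with $P$, we get
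$$[\partial,b_\kappa]=-b_{\mathrm d\kappa}+\sigma_*e_*\big(\kappa\cap\mathrm{sd}(-)\big).\tag{7}$$
The last term lies in $\mathcal J$. So $\kappa\mapsto b_\kappa$ induces a map $H^*(\mathcal G)\to R_0$.

Fix a lift of the Thom class to $H^n(N,N_{>3}\cup\Delta|_{M_0})$. By radial deformation, it has two cocycle representatives with the following properties:

* $\tau_1$ vanishes on $N_{>1}$ and on $\Delta|_{M_0}$;
* $\tau_2$ vanishes on $N_{>3}$ and on $N_{<2}|_{M_0}$.

Choose, linearly, cocycles $f\in C^*(L,\sigma(N|_D))$ representing the elements of $V$. The cocycles $f\cup e^*\tau_1$ and $f\cup e^*\tau_2$ lie in $\mathcal G$ and are cohomologous there. Put
$$s(f)\doteq[b_{f\cup e^*\tau_1}]=[b_{f\cup e^*\tau_2}].$$
By (6), (7) and Lemma 5, $\pi js=\mathrm{id}$. This completes (M1).

### 4.4 Composing two cutting operators

Let $f,g\in V$. Put
$$\kappa=f\cup e^*\tau_1,\qquad \kappa'=g\cup e^*\tau_2,\qquad b=b_\kappa,\qquad b'=b_{\kappa'}.$$
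We compute (6) for $bb'$ on the subcomplex spanned by simplices whose projection to $X$ has sufficiently small diameter. This subcomplex is preserved by $\mathcal A$ and computes the same relative homology. On it, $\mathrm{sd}$ is the identity at $t=0,1$.

Let $w=\mathrm{aug}\circ b\circ\sigma_*\in C^*(N)$. Then (7) gives $\mathrm dw\doteq\sigma^*\kappa$ and
$$\mathrm{aug}\circ[\partial,bb']=\kappa\circ b'+(-1)^{|b|}\,w\circ e_*\circ(\kappa'\cap-).\tag{8}$$

*The second term.* Up to the Koszul sign, it is $g\cup e^*(\tau_2\cup w)$. We have
$$\mathrm d(\tau_2\cup w)\doteq\tau_2\cup\sigma^*f\cup\tau_1=0.$$
Indeed, a sufficiently small simplex lies in $N_{<2}|_{M_0}$, in $N|_D$, or in $N_{>1}$. The first, second or third factor vanishes there, respectively.

By the Thom isomorphism, $\tau_2\cup w$ is cohomologous relative to $N_{>3}$ to $\tau_2\cup u$, for a cocycle $u$ pulled back from $M$. The class $\rho(f)=[u]\in C$ depends linearly on $f$ and does not depend on $g$.

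Subtracting the cap product with $\mathrm{ev}_0^*u$ from $b$ leaves the first term of (8) unchanged and makes the second term exact. So we set
$$s_1=s-\rho,\qquad s_2=s.$$

*The first term.* It is a cocycle, because the other two terms in (8) are cocycles. It vanishes on $P_{>1}$. By excision, its class is determined on $Y=P_{<2}$, relative to $Y_{>1}$. There
$$\kappa\circ b'\doteq(\zeta\cup e^*\tau_1)\circ\mathrm{sd}\,\Pi,\qquad \zeta=\mathrm{hd}^*g\cup\phi^*\tau_2\cup\mathrm{tl}^*f.$$

Extended by zero, $\zeta$ is a cocycle on the small chains of $Y\times I$. It vanishes at $t=0$ because $\kappa'\in\mathcal G$. It also vanishes at $t=1$: over $M_0$ the factor $\tau_2$ vanishes, and over $D$ the factor $\mathrm{tl}^*f$ vanishes.

So, with Koszul signs, the first term represents $(\int_I\zeta)\cup e^*\tau_1$. The restriction of $\int_I\zeta$ to $\Lambda\simeq Y$ is $g\circledast f$, for the lift $U=[\tau_2]$. By Lemma 5,
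$$\pi(js_1f\cdot js_2g)=\pm(-1)^{|f||g|}\,g\circledast f.$$
This is (M3) for $T^{\rm op}$, with the two sections interchanged. Axioms (M1) and (M2) pass to opposite rings, because $H$ is central and $C$ and $G$ are graded commutative. Theorem 4 is proved. ∎

## 5. Proofs of Theorem A, Corollary B and Theorem C

**Proof of Theorem A.** By Proposition 1 and Theorems 3 and 4, $RF(M)\cong T(M)^{\rm op}$, compatibly with $\iota$ and, up to sign, with $\varepsilon$. Since $RF(M)$ is graded commutative, $T(M)^{\rm op}=T(M)$. ∎

**Proof of Corollary B.** The map $F\times F$ identifies the two path-space local systems and the fundamental classes. So it identifies $(T(M),\iota,\varepsilon)$ with $(T(M'),\iota,\varepsilon)$, inducing $(\Lambda F)_*$ on $\mathbb H$. Apply Theorem A to both manifolds. The two signs cancel, and compatibility with $\pi$ follows from $\pi(y)(a)=\varepsilon(ya)$.

For the BV statement, note that $H$ and $V$ can overlap only in degrees $-n$ and $1-n$. Moreover, $V_{-n}$ is dual to $H_{1-n}$, and $V_{1-n}$ is dual to $H_{-n}$. For simply connected $M$,
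$$H_{-n}=k/\chi k,\qquad H_{1-n}\cong H_2(M;k).$$
If either group vanishes, then $0\to H\to RF(M)\to V\to0$ has a unique graded splitting, which our isomorphism must preserve. By [COS, Theorem 2.7], the BV operator is the direct sum of loop rotation on $H$ and its dual on $V$. Both commute with the maps induced by $\Lambda F$. ∎

**Proof of Theorem C.** Recall from [RW] that $HH_{\rm sg}^*(A,A)$ is the graded endomorphism ring of the diagonal bimodule in the Verdier quotient by perfect bimodules.

Let $\mathcal L$ be the category of local systems on $X$. Let $\mathbf 1$ be the constant system and $\mathcal K$ the thick subcategory it generates. Since $X$ is simply connected, $\mathcal K$ consists exactly of the systems whose fibres have finite-dimensional total homology. So there is a functor $\mathcal L/\mathcal K\to\mathrm{Fun}(X,\mathrm{Calk})$. By Serre's theorem, the fibres of $E$ have finite-dimensional homology in each degree.

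*Step 1: the ring map $\mathrm{End}_{\mathcal L/\mathcal K}(E)\to T(M)$ is an isomorphism.* Mapping complexes in the quotient are filtered colimits [NiS, Theorem I.3.3]:
$$\mathrm{Hom}_{\mathcal L/\mathcal K}(F,E)=\operatorname*{colim}_{K\to E,\ K\in\mathcal K}\mathrm{Hom}(F,E/K).\tag{9}$$
Put $E'=\operatorname{colim}E/K$. The functor $\Gamma$ commutes with colimits. Taking $F=\mathbf 1$ in (9) gives $\Gamma(E')=0$. Hence $\Gamma(E'\otimes K)=0$ for all $K\in\mathcal K$.

The system $E^\vee$ is the colimit of its truncations $\tau_{\ge-i}E^\vee$, which lie in $\mathcal K$. Therefore $\Gamma(E'\otimes E^\vee)=0$. By (5) and (9), this complex is the fibre of the map on endomorphism complexes.

*Step 2: Koszul duality.* Consider the contravariant functor $\mathbb D=\mathrm{Hom}(-,\mathbf 1)$ from $\mathcal L$ to $C^*(X)$-modules. The map
$$\mathrm{Hom}(F,F')\to\mathrm{Hom}_{C^*(X)}(\mathbb DF',\mathbb DF)$$
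is an equivalence for $F'=\mathbf 1$, and hence for $F'\in\mathcal K$.

It is also an equivalence when $F'$ is bounded below with fibres of finite type. Indeed, $F'=\lim\tau_{\le i}F'$ with $\tau_{\le i}F'\in\mathcal K$. Also $\mathbb DF'=\operatorname{colim}\mathbb D\tau_{\le i}F'$, because $\mathbb D\tau_{>i}F'$ has cohomology only in degrees greater than $i$.

So $\mathbb D$ is fully faithful on a stable subcategory containing $E$ and $\mathcal K$. It takes $\mathcal K$ onto the perfect modules, and $E$ to $C^*(P)\simeq C^*(M)$. Thus $T(M)^{\rm op}$ is the endomorphism ring of $C^*(M)$ modulo perfect $C^*(X)$-modules.

The Künneth equivalence and the $E_\infty$-structure on cochains identify $C^*(X)$ with $A\otimes A^{\rm op}$, and this module with the diagonal bimodule. Theorem A now gives the result. ∎

## 6. Surfaces: proof of Theorem D

The product $*$ of [CHO1] is the cone product of a *special* $A_2^+$-algebra, in which the cubic tensor $B$ is taken to be zero. We also write $*$ for the product on the Floer cone with $B$ replaced by zero.

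*Step 1: the Floer and Morse versions of $*$ agree.* In every dimension, [CHO1, Theorem 6.1] gives a morphism from the Floer structure to the Morse structure. It includes a homotopy
$$\Theta:\mathsf A\to MC\otimes MC$$
of degree $2-n$, where $MC$ is the Morse complex of $\Lambda$. By [CHO1, Proposition 2.4], this morphism induces an isomorphism for $*$, compatible with the exact sequences, provided $\Theta c=0$. That condition is proved there only for $n\ne2$.

For $n=2$, the chain $\Theta(q_0)$ has degree zero, so it is a cycle. The functional $\mathrm{aug}\circ\Psi$ is a cocycle with value 1 on $q_0$. Put
$$\Theta'(a)=\Theta(a)-\mathrm{aug}(\Psi a)\,\Theta(q_0).$$
Then $[\partial,\Theta']=[\partial,\Theta]$ and $\Theta'(q_0)=0$. Since the image of $c$ lies in the span of $q_0$, we have $\Theta'c=0$. So the proposition applies with $\Theta'$ in place of $\Theta$.

*Step 2: the cubic term.* By (F2), $B$ has degree zero and involves only constant orbits. So it is a multiple of $q_0^{\otimes3}$. The pair-of-pants product is therefore
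$$y\cdot z=y*z+\beta\,\langle\pi y,\mathrm{pt}\rangle\langle\pi z,\mathrm{pt}\rangle\,\iota[\mathrm{pt}]\tag{10}$$
for some scalar $\beta$.

If $\chi\ne0$ in the coefficient domain, exactness of (1) gives $\langle\pi y,\mathrm{pt}\rangle=0$ for all $y$. The last term then vanishes for any $\beta$.

If $\chi=0$ in the coefficient domain, we compute $\beta$ over its fraction field. Now $c=0$, so the cone is a direct sum of complexes. The section $s$ of Proposition 1 is the inclusion of a summand. Its image is closed under $*$, and $msf$ depends only on $f|_M$.

Let $f_0\in H^0(\Lambda)$ be the indicator function of the contractible loops, and put $y=sf_0$. Then $my\in H^1(SM)$ has fibre integral $\pm1$. By Lemma 2(ii),
$$m(y^2)=(1-g)[\mathrm{pt}].$$
In particular $\pi(y^2)|_M=0$. So $m(y*y)=ms\pi(y^2)=0$. Applying $m$ to (10) gives $\beta=1-g$, since $[\mathrm{pt}]\ne0$ in $G$.

Here $2(1-g)=\chi=0$. Thus $\beta\neq0$ exactly when the characteristic is 2 and $g$ is even. Over a field, whenever the last term of (10) vanishes, $sV$ is a subring complementary to $\operatorname{im}\iota$. This proves (a).

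*Step 3: characteristic 2 and even $g\ge2$.* The class $\pi(y^2)$ is supported on the component of contractible loops, which is homotopy equivalent to $M$. It restricts to zero on $M$, so it vanishes. Thus $y^2=[\mathrm{pt}]$.

Every homogeneous lift of $f_0$ has the form $y+a$ with $a\in H_1(\Lambda)$. Decompose $a=\sum a_\nu$ according to the components of $\Lambda$. Then
$$(y+a)^2=[\mathrm{pt}]+\sum_\nu a_\nu^2.$$
For the contractible component, $a_\nu^2=0$ because the intersection form is alternating. For every other component, $a_\nu^2$ has no contractible part, because no nontrivial element of $\pi_1M$ is conjugate to its inverse.

So $(y+a)^2$ is a nonzero element of $\operatorname{im}\iota$. A complementary graded subring would contain a lift of $f_0$ and its square, which is impossible. Since $(\widehat H\Lambda,*)$ does have such a subring, the uncorrected theorem fails.

*Step 4: characteristic 2 and $g=0$.* By [Me], there is $u\in H_3(\Lambda S^2)$ with $u\cdot[\mathrm{pt}]\ne0$. Choose $h\in H^1(\Lambda)$ that is nonzero on this class, and put $z=sh$. Associativity of the product (10) gives
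$$(y*y)*z-y*(y*z)=[\mathrm{pt}]\cdot z.$$
The right side is nonzero, because $\pi([\mathrm{pt}]\cdot z)(u)=h(u\cdot[\mathrm{pt}])\neq0$. So $*$ is not associative, even on the cohomological summand. This proves (b). ∎
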